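\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The Second Gap of Immersed Self-Shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the squared norm of the second fundamental form of a complete
properly immersed self-shrinker in $\R^{n+1}$, normalized so that $S=1$ on
the round cylinders. We prove that $1\le S\le 7/6$ implies $S\equiv1$. This
triples the known gap $1/18$. We also construct closed embedded
self-shrinkers with $S=3+O(n^{-1/2})$ everywhere. Thus the upper bound can
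neither be removed nor be replaced by a constant larger than $3$.
\end{abstract}

\maketitle

\section{Introduction}

Many rigidity questions for self-shrinkers are modelled on those for minimal
hypersurfaces in the unit sphere. One of them asks for gaps in the range of
the squared norm $S$ of the second fundamental form. We write the
self-shrinker equation as $H=-X^N$, so that $S\equiv1$ on
$S^k(\sqrt k)\times\R^{n-k}$ for $1\le k\le n$.

The first gap is due to Le--\v{S}e\v{s}um \cite{LS} and Cao--Li \cite{CaL}:
these cylinders and the hyperplanes are the only complete properly immersed
self-shrinkers in $\R^{n+1}$ with $S\le1$.

The second gap problem asks for which $\delta>0$ the condition
$1\le S\le1+\delta$ forces $S\equiv1$ in the same class. For minimal
hypersurfaces it goes back to Peng--Terng \cite{PT1,PT2}. For self-shrinkers,
Ding--Xin \cite{DX1} obtained $\delta=0.022$. This was improved to $1/21$ by
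Xu--Xu \cite{XX} and to $1/18$ by Lei--Xu--Xu \cite{LXX}, which is the best
constant known to us.

More is known under additional hypotheses. When $S$ is constant, Cheng--Wei
\cite{CW} obtained $\delta=3/7$, and Cheng--Li \cite{CL} proved this without
properness. For properly embedded self-shrinkers, Li--Zhao \cite{LZ} showed
that $S<3/2$ alone leaves only hyperplanes and cylinders. Their proof uses a
lower bound for the first eigenvalue which fails for immersions.

In this paper we prove that $\delta=1/6$ works for all complete properly
immersed self-shrinkers, in every dimension; see Theorem \ref{sec}. In the
normalization $H=-X^N/2$ of \cite{DX1}, the hypothesis reads
$\frac12\le|B|^2\le\frac12+\frac1{12}$, in place of
$\frac12\le|B|^2\le\frac12+0.011$.

We start from the formulas of \cite{DX1}, and combine them with two further
ingredients. The first is the drift Laplacian of $f_4-f_3^2/S$, where $f_k$
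is the $k$-th power sum of the principal curvatures. Combinations of $f_4$
and $f_3^2$ were used for constant $S$ by Yang--Cheng \cite{YC}, Suh--Yang
\cite{SY} and Cheng--Wei \cite{CW}. The pointwise estimate that we need for
variable $S$ is Lemma \ref{key}. The second is an integral form of
Bernstein's classical device: we multiply the higher order Simons formula by
a decreasing function of $S$. This produces a favourable term $|\n B|^4$, and
replaces the estimates of $\int|\n B|^3$ in the earlier proofs.

The strongest conceivable statement is that $S\ge1$ already implies
$S\equiv1$. For bounded $S$ this is asserted in Theorem 1.2 of the preprint
\cite{ChL}. We show that it is false. In all large dimensions there are
closed embedded self-shrinkers on which $S$ is uniformly close to $3$; see
Theorem \ref{ex}. Hence the optimal dimension-free value of $\delta$ lies
between $1/6$ and $2$. We do not determine it.

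The paper is arranged as follows. Section 2 contains the notation and the
differential and integral formulas. In \S 3 we establish the algebraic
estimates and prove the gap theorem. The examples are constructed in \S 4.

\section{Preliminaries}

Let $M$ be a connected manifold of dimension $n\ge2$ without boundary. Let
$X:M\to\R^{n+1}$ be an immersion with second fundamental form $B$ and mean
curvature vector $H$. It is a self-shrinker if
\begin{equation}\label{SS}
H=-X^N,
\end{equation}
where $X^N$ is the normal part of $X$. Put $\rho=e^{-|X|^2/2}$. The drift
Laplacian of Colding--Minicozzi \cite{CM} is
$$\LL=\Delta-\langle X,\n(\cdot)\rangle=\rho^{-1}\mathrm{div}(\rho\n(\cdot)).$$
We omit the volume element from all integrals.

Let $h_{ij}$ be the components of $B$ with respect to an orthonormal tangent
frame and a local unit normal. Their covariant derivatives $h_{ijk}$ are
symmetric in all indices by the Codazzi equations. At the point under
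consideration we always take $h_{ij}=\la_i\delta_{ij}$. Set
$$S=\sum_i\la_i^2,\qquad f_3=\sum_i\la_i^3,\qquad f_4=\sum_i\la_i^4,\qquad
G=|\n B|^2=\sum_{i,j,k}h_{ijk}^2 .$$
For a triple of indices $(i,j,k)$ we abbreviate
$$p=\la_i+\la_j+\la_k,\qquad q=\la_i^2+\la_j^2+\la_k^2 .$$
As in \cite{DX1}, define
\begin{equation}\label{Xi}
\Xi=\sum_{i,j,k}h_{ijk}^2(\la_k^2-2\la_i\la_j)
=\frac13\sum_{i,j,k}(2q-p^2)h_{ijk}^2 .
\end{equation}

On a self-shrinker one has the Simons type equations (see \cite{CM})
\begin{equation}\label{LS}
\LL h_{ij}=(1-S)h_{ij},\qquad \frac12\LL S=G-S(S-1).
\end{equation}
We also need the following results of Ding--Xin, rescaled to the
normalization \eqref{SS}. They are Theorem 4.1, the inequality preceding
Theorem 4.4, Proposition 4.1 and Lemma 4.1 in the arXiv version of \cite{DX1}.
The finiteness of $\int_M\rho$ comes from the volume estimate in \cite{DX2}.

\begin{pro}[Ding--Xin]\label{DX}
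On every self-shrinker in $\R^{n+1}$,
\begin{gather}
\frac12\LL G=|\n^2B|^2+(2-S)G-3\Xi-\frac32|\n S|^2,\label{LG}\\
|\n^2B|^2\ge\frac32(Sf_4-f_3^2).\label{PT}
\end{gather}
If it is complete and properly immersed, and $S$ is bounded, then
\begin{gather}
\int_M\big(1+G^2+|\n^2B|^2\big)\rho<\infty,\label{fin}\\
\int_M\Big(\Xi+\frac14|\n S|^2-(Sf_4-f_3^2)\Big)\rho=0.\label{intXi}
\end{gather}
\end{pro}

On a complete manifold, $\int_M\mathrm{div}(\rho Y)=0$ whenever $\rho|Y|$ and
$\mathrm{div}(\rho Y)$ are integrable, as one sees with the usual cut-off
functions. Together with \eqref{fin}, this justifies every integration by
parts below.

Where $S>0$, we define
\begin{equation}\label{defP}
\al=\frac{f_3}S,\qquad
P=f_4-\frac{f_3^2}S=\sum_i(\la_i^2-\al\la_i)^2,\qquad
\tau=\frac{\sqrt P}S,
\end{equation}
and
\begin{equation}\label{defQ}
Q=\sum_{i,j,k}\Big(q+\frac{p^2}3-2\al p+\al^2\Big)h_{ijk}^2 .
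\end{equation}
The functions $\Xi$, $P$, $Q$ and $|\n\al|^2$ do not change when the normal is
reversed, so $M$ need not be orientable. Differentiating $\al$ gives
\begin{equation}\label{dal}
S\al_k=\sum_ig_ih_{iik},\qquad g_i=3\la_i^2-2\al\la_i .
\end{equation}

\begin{lem}\label{lemLP}
At the points of a self-shrinker where $S>0$,
\begin{equation}\label{LP}
\frac12\LL P=Q-S|\n\al|^2-2(S-1)P .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{LS} and the symmetry of $h_{ijk}$,
\begin{align*}
\LL f_3&=3(1-S)f_3+6\sum_{i,j,k}\la_ih_{ijk}^2
=3(1-S)f_3+2\sum_{i,j,k}p\,h_{ijk}^2,\\
\LL f_4&=4(1-S)f_4+4\sum_{i,j,k}(\la_i^2+\la_i\la_j+\la_j^2)h_{ijk}^2\\
&=4(1-S)f_4+2\sum_{i,j,k}\Big(q+\frac{p^2}3\Big)h_{ijk}^2 .
\end{align*}
The chain rule gives
$$\LL\big(f_3^2/S\big)=2\al\LL f_3-\al^2\LL S+2S|\n\al|^2 .$$
Substituting the formulas for $\LL f_3$ and $\LL S$, and subtracting from
$\LL f_4$, we obtain \eqref{LP}.
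\end{proof}

\section{Rigidity results for immersed hypersurfaces}

The lemmas of this section are purely algebraic. In view of \eqref{dal}, they
concern real numbers $\la_i$ with $S>0$ and an arbitrary symmetric array
$h_{ijk}$. They are homogeneous in the $\la_i$, so in their proofs we take
$S=1$. Then $\al=f_3$ and $\tau^2=P$. All decimals denote exact numbers.

\begin{lem}\label{easy}
We have $2\tau^2+\al^2/S\le1$, and
\begin{equation}\label{Xiest}
3\Xi\le\big(1+\psi(\tau)\big)SG,\qquad
\psi(\tau)=\min\Big\{2\sqrt5\,\tau,\ \frac53\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Order the $\la_i$ so that $\la_1\ge\dots\ge\la_n$. From
$\sum_i\la_i^2(\la_1-\la_i)(\la_i-\la_n)\ge0$ we get
$f_4\le\al(\la_1+\la_n)-\la_1\la_n$. Hence
$$2P+\al^2=2f_4-\al^2\le(\la_1+\la_n)^2-2\la_1\la_n=\la_1^2+\la_n^2\le1 .$$

For \eqref{Xiest} we estimate the coefficient $2q-p^2$ in \eqref{Xi}. It is
nonpositive if $i=j=k$. For any other triple, \eqref{defP} and the Cauchy
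inequality give $q-\al p\le\sqrt{5P}$, so that
$$2q-p^2\le2\al p-p^2+2\sqrt{5P}\le\al^2+2\sqrt{5P}\le1+2\sqrt5\,\tau .$$
Moreover $2q-p^2\le2$ if the indices are distinct, while for $i=j\ne k$
$$2q-p^2=\la_k^2-4\la_i\la_k\le\frac83(\la_i^2+\la_k^2)\le\frac83 .$$
\end{proof}

The main estimate will be reduced to the following polynomial inequality.

\begin{lem}\label{poly}
Let $U,a,P\ge0$ with $a+2P\le1$, and let $e=0.825+2.55P$. Then
$$\Phi:=(U-a)^2(8U-10e)+9(e+U)(15e-45P-5a-3U)\ge0 .$$
\end{lem}

\begin{proof}
Note that $0.825\le e\le2.1$. For fixed $U$ and $P$,
$$\frac{\partial\Phi}{\partial a}=2(U-a)(10e-8U)-45(e+U).$$
The factors $U-a$ and $10e-8U$ cannot both be negative, because
$a\le1<\frac54e$. So the first term is at most $20eU\le42U$, and $\Phi$
decreases in $a$. We may therefore assume $a+2P=1$. Then $e=2.1-1.275a$ and
$$\Phi=(U-a)^2(8U-10e)+9(e+U)(9-1.625a-3U),\qquad 0\le a\le1 .$$

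Suppose first that $U\le2.1$. We have
$$\frac{\Phi}{e+U}=9(9-1.625a-3U)-(U-a)^2\Big(10-\frac{18U}{e+U}\Big).$$
If $U\le a$, this is at least $9\cdot4.375-10>0$. If $a\le U\le 2.1$, the
first term is at least $9\cdot1.075$, while the subtracted term is at most
$$U^2\,\frac{21-8U}{2.1+U}\le\frac12U(21-8U)<7 .$$

Now suppose that $U\ge2.1$. Regard $\Phi$ as a function of $(U,a)$ after the
substitution $e=2.1-1.275a$. Then
$$\frac{\partial^2\Phi}{\partial a^2}=-35U+76.5a-4.70625<0 ,$$
so it suffices to consider $a=0$ and $a=1$. In these cases
\begin{align*}
\Phi(U,0)&=8U^3-48U^2+24.3U+170.1\\
&=(U-3.75)^2(8U+12)+1.8U+1.35,\\
\Phi(U,1)&=8U^3-51.25U^2+68.6U+46.509375\\
&=(U-3.45)^2(8U+3.95)+0.635U-0.5055 .
\end{align*}
Both are positive for $U\ge2.1$.
\end{proof}

\begin{lem}\label{key}
We have
$$3\Xi-Q+S|\n\al|^2\le\Big(\frac{33}{40}+\frac{51}{20}\tau^2\Big)SG .$$
\end{lem}

\begin{proof}
Put $a=\al^2$ and $e=\frac{33}{40}+\frac{51}{20}P=0.825+2.55P$. By
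\eqref{Xi} and \eqref{defQ}, we must prove that
\begin{equation}\label{W}
\sum_k\al_k^2\le\sum_{i,j,k}W_{ijk}h_{ijk}^2,\qquad
W_{ijk}=e+\frac43p^2-q-2\al p+\al^2 .
\end{equation}

If $i,j,k$ are distinct, then $q\le1$ and $q\le\al p+\sqrt{3P}$. Thus
$q\le\frac34+\frac14(\al p+\sqrt{3P})$, and
$$W_{ijk}\ge\Big(\frac3{40}+\frac{51}{20}P-\frac14\sqrt{3P}\Big)
+\Big(\frac43p^2-\frac94\al p+\al^2\Big)\ge0 ,$$
since both brackets are quadratics with negative discriminant. So \eqref{W}
follows once we show, for each fixed $k$, that
\begin{equation}\label{Wk}
\al_k^2\le W_{kkk}h_{kkk}^2+3\sum_{i\ne k}W_{iik}h_{iik}^2 .
\end{equation}

Set $U=(3\la_k-\al)^2$ and $T=e+U$. Completing the square in $\la_i$, we find
$$W_{iik}=e+\frac{10}3\Big(\la_i+\frac45\la_k-\frac35\al\Big)^2-\frac U5 .$$
In particular,
\begin{equation}\label{Wlow}
W_{kkk}=T,\qquad W_{iik}\ge e-\frac U5 .
\end{equation}
The coefficients in \eqref{dal} satisfy
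\begin{equation}\label{gi}
g_k=\frac{U-a}3,\qquad \sum_ig_i^2=9f_4-8\al^2=9P+a .
\end{equation}
By Lemma \ref{easy}, $a+2P\le1$. We claim that $g_k^2<T$. If $U\ge\frac92$,
this follows from $g_k^2\le9P+a\le\frac92$. If $U<\frac92$, it follows from
$g_k^2\le\frac19\max\{U^2,1\}$.

Applying the Cauchy inequality twice to \eqref{dal}, we get
\begin{equation}\label{CS}
\begin{aligned}
\al_k^2&\le Th_{kkk}^2+\frac T{T-g_k^2}\Big(\sum_{i\ne k}g_ih_{iik}\Big)^2\\
&\le Th_{kkk}^2+\frac{T(9P+a-g_k^2)}{T-g_k^2}\sum_{i\ne k}h_{iik}^2 .
\end{aligned}
\end{equation}
By \eqref{gi} and Lemma \ref{poly},
$$3\Big(e-\frac U5\Big)(T-g_k^2)-T(9P+a-g_k^2)=\frac{\Phi}{45}\ge0 .$$
So the last coefficient in \eqref{CS} is at most $3(e-U/5)$. With
\eqref{Wlow}, this proves \eqref{Wk}.
\end{proof}

We can now prove the gap theorem.

\begin{thm}\label{sec}
Let $X:M^n\to\R^{n+1}$ be a complete properly immersed self-shrinker. If
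$$1\le S\le1+\frac16$$
on $M$, then $S\equiv1$. Up to a rotation, $X(M)$ is
$S^k(\sqrt k)\times\R^{n-k}$ for some $1\le k\le n$.
\end{thm}

\begin{proof}
Put $t=S-1$ and $s=\frac76-S$. Thus $s,t\ge0$ and $s+t=\frac16$. We use the
weights
$$w=1+\frac65s,\qquad \zeta=\frac1{800}+\frac{99}{40}s+\frac95s^2 .$$

By \eqref{LS},
$$\frac12\int_Mw(\LL G)\rho=\frac12\int_MG(\LL w)\rho
=-\frac65\int_MG(G-St)\rho .$$
Since $Sf_4-f_3^2=SP$, formulas \eqref{LG} and \eqref{PT} then yield
\begin{equation}\label{I1}
\int_M\Big\{\frac65G(G-St)
+w\Big(\frac32SP+(1-t)G-3\Xi-\frac32|\n S|^2\Big)\Big\}\rho\le0 .
\end{equation}
From \eqref{intXi} and Lemma \ref{lemLP} we have
\begin{gather}
\int_M\Big(\Xi+\frac14|\n S|^2-SP\Big)\rho=0,\label{I2}\\
\int_M\big(Q-S|\n\al|^2-2tP\big)\rho=0 .\label{I3}
\end{gather}
Multiplying the equation for $S$ in \eqref{LS} by $\zeta$ and integrating by
parts gives
\begin{equation}\label{I4}
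\int_M\Big\{\Big(\frac{99}{80}+\frac95s\Big)|\n S|^2-\zeta(G-St)\Big\}\rho=0 .
\end{equation}

Add \eqref{I1}, \eqref{I4}, $\frac{21}{20}$ times \eqref{I2} and
$\frac{13}{20}$ times \eqref{I3}. The terms in $|\n S|^2$ cancel, and we are
left with
\begin{equation}\label{sum}
\begin{aligned}
\int_M\Big\{\frac65G^2&+AG+CP+\zeta St\\
&-\frac{13}{20}\big(3\Xi-Q+S|\n\al|^2\big)-\frac{18}5s\,\Xi\Big\}\rho\le0,
\end{aligned}
\end{equation}
where
\begin{align*}
A&=w(1-t)-\frac65St-\zeta=\frac{479}{800}+\frac98s-\frac95s^2,\\
C&=\frac32Sw-\frac{21}{20}S-\frac{13}{10}t
=\frac{37}{120}+\frac{59}{20}s-\frac95s^2 .
\end{align*}
We apply Lemma \ref{key} and \eqref{Xiest} to the second line of
\eqref{sum}. Using the identity
$$S\Big(\frac{13}{20}\cdot\frac{33}{40}+\frac65s\Big)-A
=t\Big(\frac{49}{800}+\frac35t\Big)\le\frac{129}{800}\,t$$
and $\zeta\ge\frac1{800}$, we arrive at
\begin{equation}\label{final}
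\int_M\Big\{\frac65G^2-DSG+\Big(C\tau^2+\frac v{800}\Big)S^2\Big\}\rho\le0 ,
\end{equation}
where
$$v=\frac tS\le\frac17,\qquad
D=\frac{129}{800}v+1.6575\,\tau^2+\frac65s\,\psi(\tau).$$

It remains to estimate the discriminant of the integrand as a quadratic in
$G$. Put $m=1.216+4s$. For $0\le s\le\frac16$,
$$\frac{24}5C-m^2=0.001344+4.432s-24.64s^2\ge0 .$$
So the discriminant is at most $S^2(D^2-m^2\tau^2-0.006v)$. We claim that
\begin{equation}\label{claim}
D\le\sqrt{m^2\tau^2+0.006v},\quad\text{with strict inequality if }v>0 .
\end{equation}
By Lemma \ref{easy}, $0\le\tau\le1/\sqrt2$. We shall use
$$\frac{129}{800}v<0.0231,\qquad \frac65\psi(\tau)\le\min\{5.37\tau,\,2\}.$$

\emph{Case 1: $1/2\le\tau\le1/\sqrt2$.} Here
$\frac65s\psi\le2s\le4s\tau$. Also
$$0.0231+1.6575\tau^2<1.216\tau ,$$
because the left side is convex and the inequality holds at both endpoints.
(At $\tau=1/\sqrt2$ the left side is $0.85185$ and the right side exceeds
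$0.859$.) Hence $D<m\tau$.

\emph{Case 2: $1/10\le\tau\le1/2$.} Here
$\frac65s\psi\le5.37s\tau\le(4s+0.229)\tau$. Checking the endpoints again, we
find
$$0.0231+1.6575\tau^2<0.987\tau .$$
Hence $D<m\tau$.

\emph{Case 3: $0\le\tau\le1/10$.} Here
$$1.6575\tau^2+\frac65s\psi\le(0.166+5.37s)\tau\le\frac35m\tau .$$
Moreover
$$\Big(\frac{129}{800}\Big)^2v<0.00372<0.00384=\frac{16}{25}\cdot0.006 .$$
Therefore $D\le\frac35m\tau+\frac45\sqrt{0.006v}$, strictly if $v>0$. Now
\eqref{claim} follows from the Cauchy inequality.

By \eqref{claim}, the integrand in \eqref{final} is nonnegative on $M$ and
positive wherever $S>1$. Consequently $S\equiv1$. The description of $X(M)$
follows from the first gap theorem \cite{CaL} recalled in the introduction.
\end{proof}

\begin{rmk}
The assumption $S\ge1$ cannot be dropped for immersions. The products of the
non-round closed Abresch--Langer curves \cite{AL} with $\R^{n-1}$ give
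examples on which $S$ is arbitrarily close to $1$; see also \cite{LZ}.
\end{rmk}

\section{Examples in high dimension}

We now show that an upper bound for $S$ is needed in Theorem \ref{sec}. Our
examples are invariant under $O(m_1+1)\times O(m_2+1)$. For $m_1=m_2$, closed
embedded self-shrinkers with this symmetry were found by McGrath \cite{Mc} by
a shooting method; see also Riedler \cite{R}. Our purpose is to control their
curvature, so we give a perturbative construction for large $m_1$ and $m_2$.

\begin{thm}\label{ex}
There are constants $m_0$ and $C_0$ with the following property. For all
integers $m_1,m_2\ge m_0$ there is a closed embedded self-shrinker in
$\R^{m_1+m_2+2}$, diffeomorphic to $S^1\times S^{m_1}\times S^{m_2}$, on which
$$|S-3|\le C_0\big(m_1^{-1/2}+m_2^{-1/2}\big).$$
In particular, for every $\ep>0$ and all sufficiently large $n$, there is a
closed embedded self-shrinker in $\R^{n+1}$ with $3-\ep<S<3+\ep$.
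\end{thm}

\begin{proof}
Let $\nu=(\nu_1,\nu_2)=(\cos\theta,\sin\theta)$. To a $2\pi$-periodic function
$\varphi(\theta)$ with $\varphi''+\varphi>0$ we associate the plane curve
$$u=(u_1,u_2)=\varphi\nu+\varphi'\nu' .$$
It is a simple closed convex curve with support function $\varphi$, outer
normal $\nu$ and curvature $\kappa=1/(\varphi''+\varphi)$. Put
$\ep_i=m_i^{-1/2}$ and $x_i=\sqrt{m_i}+u_i$. If $x_1,x_2>0$, then
$$X(\theta,\omega_1,\omega_2)=\big(x_1(\theta)\omega_1,\ x_2(\theta)\omega_2\big),
\qquad\omega_i\in S^{m_i}\subset\R^{m_i+1},$$
is an embedding of $S^1\times S^{m_1}\times S^{m_2}$.

With respect to the inner normal $-(\nu_1\omega_1,\nu_2\omega_2)$, its
principal curvatures are $\kappa$, $\nu_1/x_1$ and $\nu_2/x_2$, with
multiplicities $1$, $m_1$ and $m_2$. Hence
\begin{equation}\label{Sex}
S=\kappa^2+\sum_{i=1}^2\frac{m_i\nu_i^2}{x_i^2}
=\kappa^2+\sum_{i=1}^2\frac{\nu_i^2}{(1+\ep_iu_i)^2},
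\end{equation}
and \eqref{SS} becomes
$$\kappa=\sum_{i=1}^2\Big(x_i-\frac{m_i}{x_i}\Big)\nu_i
=\sum_{i=1}^2\frac{2+\ep_iu_i}{1+\ep_iu_i}\,u_i\nu_i .$$
We therefore look for zeros of
$$F(\varphi,\ep_1,\ep_2)=\varphi''+\varphi
-\Big(\sum_{i=1}^2\frac{2+\ep_iu_i}{1+\ep_iu_i}\,u_i\nu_i\Big)^{-1}.$$

Regard $\ep_1,\ep_2$ as real parameters, and let $\varphi_0\equiv1/\sqrt2$.
Then $F$ is a smooth map from a neighborhood of $(\varphi_0,0,0)$ in
$C^2(\R/2\pi\mathbb Z)\times\R^2$ to $C^0(\R/2\pi\mathbb Z)$. Since
$\langle u,\nu\rangle=\varphi$,
$$F(\varphi,0,0)=\varphi''+\varphi-\frac1{2\varphi}.$$
This vanishes at $\varphi_0$, and its derivative there is
$\eta\mapsto\eta''+2\eta$. As $\sqrt2$ is not an integer, this operator is an
isomorphism between the two spaces of periodic functions. By the implicit
function theorem, for all small $\ep_1,\ep_2$ there is a solution of $F=0$
with
$$\|\varphi-\varphi_0\|_{C^2}=O(|\ep_1|+|\ep_2|).$$
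It is smooth, being a $C^2$ solution of a smooth ordinary differential
equation.

Take $\ep_i=m_i^{-1/2}$ with $m_1,m_2$ large. Then $\varphi''+\varphi>0$, the
curve $u$ is uniformly bounded, and $x_1,x_2>0$. Thus $X$ is a closed embedded
self-shrinker. Since $\kappa^2=2+O(\ep_1+\ep_2)$ and $\nu_1^2+\nu_2^2=1$,
formula \eqref{Sex} gives $S=3+O(\ep_1+\ep_2)$ uniformly. For the last
assertion, choose $m_1+m_2=n-1$ with $|m_1-m_2|\le1$.
\end{proof}

\begin{rmk}
The scalar mean curvature of these examples is
$\sqrt{m_1}\cos\theta+\sqrt{m_2}\sin\theta+\varphi$, which changes sign. This
is the case that the argument in \cite{ChL} does not cover: it passes to the
limit in an integral that becomes singular on the zero set of the mean
curvature. The examples do not contradict the conjecture that a complete
self-shrinker with constant $S$ is a hyperplane or a round cylinder or sphere.
They do show that this conjecture has no stable version which is uniform in
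the dimension, since their oscillation of $S$ tends to zero.
\end{rmk}

\begin{rmk}
Let $\delta_*$ be the supremum of the numbers $\delta$ such that, in every
dimension, $1\le S\le1+\delta$ implies $S\equiv1$ for complete properly
immersed self-shrinkers. Theorems \ref{sec} and \ref{ex} give
$$\frac16\le\delta_*\le2 .$$
Theorem \ref{ex} also shows that the bound $3/2$ of \cite{LZ} for embedded
self-shrinkers cannot be raised beyond $3$. We do not know whether
$\delta_*=2$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening
flow and homothetic solutions}, J. Differential Geom. \textbf{23} (1986),
175--196.

\bibitem{CaL} H.-D. Cao and H. Li, \emph{A gap theorem for self-shrinkers of
the mean curvature flow in arbitrary codimension}, Calc. Var. Partial
Differential Equations \textbf{46} (2013), 879--889.

\bibitem{ChL} Y. Chen and T. Li, \emph{Complete self-shrinkers with bounded
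the second fundamental form in $\R^{n+1}$}, arXiv:2306.10343.

\bibitem{CL} P. Cheng and T. Li, \emph{The second gap for self-shrinkers with
constant norm of the second fundamental form}, arXiv:2609.30697.

\bibitem{CW} Q.-M. Cheng and G. Wei, \emph{A gap theorem of self-shrinkers},
Trans. Amer. Math. Soc. \textbf{367} (2015), 4895--4915.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean
curvature flow I; generic singularities}, Ann. of Math. \textbf{175} (2012),
755--833.

\bibitem{DX1} Q. Ding and Y. L. Xin, \emph{The rigidity theorems of
self-shrinkers}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5067--5085.

\bibitem{DX2} Q. Ding and Y. L. Xin, \emph{Volume growth, eigenvalue and
compactness for self-shrinkers}, Asian J. Math. \textbf{17} (2013), 443--456.

\bibitem{LS} N. Q. Le and N. \v{S}e\v{s}um, \emph{Blow-up rate of the mean
curvature during the mean curvature flow and a gap theorem for
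self-shrinkers}, Comm. Anal. Geom. \textbf{19} (2011), 633--659.

\bibitem{LXX} L. Lei, H. Xu and Z. Xu, \emph{A new pinching theorem for
complete self-shrinkers and its generalization}, Sci. China Math.
\textbf{63} (2020), 1139--1152.

\bibitem{LZ} F. Li and Y. Zhao, \emph{Rigidity theorems for self-shrinkers of
the mean curvature flow}, arXiv:2607.04297.

\bibitem{Mc} P. McGrath, \emph{Closed mean curvature self-shrinking surfaces
of generalized rotational type}, arXiv:1507.00681.

\bibitem{PT1} C.-K. Peng and C.-L. Terng, \emph{Minimal hypersurfaces of
spheres with constant scalar curvature}, Seminar on Minimal Submanifolds,
Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 177--198.

\bibitem{PT2} C.-K. Peng and C.-L. Terng, \emph{The scalar curvature of
minimal hypersurfaces in spheres}, Math. Ann. \textbf{266} (1983), 105--113.

\bibitem{R} O. Riedler, \emph{Closed embedded self-shrinkers of mean
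curvature flow}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{SY} Y. J. Suh and H. Y. Yang, \emph{The scalar curvature of minimal
hypersurfaces in a unit sphere}, Commun. Contemp. Math. \textbf{9} (2007),
183--200.

\bibitem{XX} H. Xu and Z. Xu, \emph{On Chern's conjecture for minimal
hypersurfaces and rigidity of self-shrinkers}, J. Funct. Anal. \textbf{273}
(2017), 3406--3425.

\bibitem{YC} H. Yang and Q.-M. Cheng, \emph{Chern's conjecture on minimal
hypersurfaces}, Math. Z. \textbf{227} (1998), 377--390.

\end{thebibliography}

\end{document}
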